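\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,enumerate}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\mathcal H}\newcommand{\Fc}{\mathcal F}
\newcommand{\Rc}{\mathcal R}\newcommand{\Ns}{\mathsf N}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf\LARGE The sharp size of the boundary of\\[2pt] complete null curves}

\bigskip
{\small
\noindent{\bf Abstract}\ \ Let $h$ be a gauge function with $\liminf_{t\to0}h(t)/t=0$. We show that every open orientable surface, of finite or infinite topology, embeds in $\C^3$ as a complete bounded null curve whose limit set has zero Hausdorff $h$-measure. For bordered surfaces the conformal structure can be prescribed, and the embedding extends to the boundary. The condition on $h$ is necessary: a complete holomorphic curve in $\C^n$ either is proper or has a limit set that is nowhere of $\sigma$-finite length. The same alternative holds for each isolated end of a complete minimal surface in $\R^d$.

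\smallskip
\noindent{\bf Keywords}\ \ Null curves, Calabi--Yau problem, limit sets, Hausdorff measures.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020)}\ \ 53A10, 32H02, 53C42, 28A78.
}

\section{Introduction}

A null curve in $\C^3$ is a holomorphic immersion $X=(X_1,X_2,X_3)$ of an open Riemann surface such that $\sum_j(dX_j)^2=0$. We ask how small the boundary of a complete bounded null curve can be. The boundary is understood as follows.

\begin{definition}
The {\em limit set} $\Lambda(X)\subset\R^d$ of a continuous map $X:M\to\R^d$ consists of the limits of the convergent sequences $X(P_k)$ for which $P_k$ diverges in $M$.
\end{definition}

Thus $\Lambda(X)$ is empty exactly when $X$ is proper. If $M$ is a relatively compact domain and $X$ extends continuously to $\overline M$, then $\Lambda(X)=X(\overline M\setminus M)$. To measure this set we use the Hausdorff measures $\Hc^h$, where $h$ is a {\em gauge}, that is, a nondecreasing function $[0,\infty)\to[0,\infty)$ with $h(0^+)=0$. The gauge $h(t)=t$ gives the {\em length} $\Hc^1$.

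After Nadirashvili's complete bounded minimal disc \cite{Na}, Mart\'in and Nadirashvili \cite{MN} found one spanning a Jordan curve of Hausdorff dimension $1$; see \cite{Al} for finite topology. Alarc\'on and L\'opez \cite{AL3} constructed complete null curves of any finite topology that extend continuously to a frontier whose image is embedded and has dimension $1$. They controlled neither the conformal structure nor the topology of that frontier. Both were later controlled by Alarc\'on, Drinovec Drnov\v sek, Forstneri\v c and L\'opez \cite{ADFL}. The strongest result we know in this direction is due to Alarc\'on and Forstneri\v c \cite{AF3}. It treats complements of countably many disjoint closed discs in a compact Riemann surface, and gives Jordan boundary curves, each of dimension $1$. For Cantor ends and for symmetries see \cite{Fo,AF4}. Complete bounded null embeddings of arbitrary topology exist by \cite{AL2,AF1}, where the dimension of the limit set is not estimated. In the opposite direction, it is known that a Jordan boundary cannot be rectifiable \cite{AN,ADFL}.

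These results leave open whether dimension $1$ is attainable for every topology. They also leave open how far one can go within dimension $1$: for instance, whether the boundary can be covered by countably many rectifiable curves. The following theorem settles both questions.

\begin{quote}
{\bf Main Theorem.} {\em Let $S$ be any open orientable surface and let $h$ be a gauge. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\liminf_{t\to0}h(t)/t=0$.
\item There are a Riemann surface $M$ homeomorphic to $S$ and a complete bounded injective null curve $X:M\to\C^3$ with $X(M)\cap\Lambda(X)=\emptyset$ and $\Hc^h(\Lambda(X))=0$.
\item Some complete bounded holomorphic immersion of an open Riemann surface into some $\C^n$ has a limit set of $\sigma$-finite $\Hc^h$-measure.
\end{enumerate}
Moreover, assume {\rm(i)} and let $M$ be a compact bordered Riemann surface. Then every null curve $M\to\C^3$ of class $C^1$ is a uniform limit on $M$ of topological embeddings $X:M\to\C^3$ such that $X|_{M^\circ}$ is a complete null curve and $\Hc^h(X(\partial M))=0$.}
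\end{quote}

Taking $h(t)=t/\log(1/t)$ near $0$ gives limit sets of dimension $1$, and in particular recovers the Main Theorem of \cite{AL3}. The principal novelty is the implication (iii)$\Rightarrow$(i). It comes from a local statement that assumes neither boundedness, nor injectivity, nor any continuous extension.

\begin{theorem}\label{th:lower}
Let $\Lambda$ be either
\begin{enumerate}[\rm(a)]
\item the limit set of a complete holomorphic immersion $X:M\to\C^n$ of an arbitrary open Riemann surface, or
\item the cluster set in $\R^d$ of an isolated end, possibly of infinite genus, of a complete conformal minimal immersion $X:M\to\R^d$.
\end{enumerate}
Then no nonempty relatively open subset of $\Lambda$ has $\sigma$-finite length.
\end{theorem}

In particular, a complete holomorphic curve whose limit set has $\sigma$-finite length is proper. We do not know whether the analogous statement holds for minimal surfaces with no isolated end.

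The proof plays the infinite area of a complete minimal surface against a local area bound. For complex curves such bounds are classical when the boundary has zero length \cite{Sh} or is a rectifiable curve \cite{La}. A compact set of $\sigma$-finite length, however, may have infinite length near each of its points; see \cite{Be} for tangential properties of such sets. In Section \ref{sec:ML} we find a place where its continua are confined to one Lipschitz graph and a sparse family of balls. In Section \ref{sec:AL} we bound the area away from those balls, using a Crofton-type average in case (a) and Hildebrandt's quadrics \cite{Hi} in case (b); compare also \cite{HL}. The existence part follows the recursive scheme of \cite{AL3,AF3}, with each new handle placed in a thin tube around the previous boundary.

\section{Preliminaries}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and real scalar product of $\R^d$ and of $\C^n\equiv\R^{2n}$. Balls $B(x,r)$ are open. A {\em continuum} is a nonempty compact connected subset of $\R^d\cup\{\infty\}$; it is {\em trivial} if it is a point. We use the boundary bumping theorem: if a continuum $F$ contains $y$ and is not contained in $\overline B(y,r)$, then $F\cap\overline B(y,r)$ contains a continuum joining $y$ to $\partial B(y,r)$.

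\subsection{Riemann surfaces}
Surfaces are connected. A {\em bordered region} is a compact connected subsurface, with real analytic boundary, of an open Riemann surface. Every compact bordered Riemann surface is conformally diffeomorphic to one. Every open Riemann surface $\Rc$ has a {\em canonical exhaustion} by bordered regions $R_k\subset R_{k+1}^\circ$, meaning that each component of $\Rc\setminus R_k$ has noncompact closure and a single boundary curve \cite{AS}.

An {\em end} is a decreasing sequence $e=(W_k)$ of components of $\Rc\setminus R_k$. It is {\em isolated} if some $W_k$ contains no other end. Its {\em cluster set} under a continuous map $X$ is the continuum $\bigcap_k\overline{X(W_k)}$, the closures being taken in $\R^d\cup\{\infty\}$.

Lengths, areas, the distance $\dist_X$ and the Laplacian on an immersed surface refer to the induced metric. Holomorphic immersions are minimal. If $X$ is minimal, $a\in\R^d$ and $|\tau|=1$, then
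\begin{equation}\label{eq:lap}
\Delta|X-a|^2=4,\qquad \Delta\langle X-a,\tau\rangle^2\le2 .
\end{equation}
If $X$ is also complete, the first identity shows that the area $A(r)$ of a geodesic disc of radius $r$ satisfies $4A(r)\le2rA'(r)$ almost everywhere. This gives the well-known bound
\begin{equation}\label{eq:disc}
A(r)\ge\pi r^2 .
\end{equation}

\subsection{Null curves in $\C^3$}
Let $\Theta=\{z\in\C^3\setminus\{0\}:\sum z_j^2=0\}$. The map $\Psi(x,y)=(x^2-y^2,\,2xy,\,i(x^2+y^2))$ is a double covering $\C^2\setminus\{0\}\to\Theta$. For a bordered region $M$, let $\Ns(M)$ be the set of null curves defined on a neighborhood of $M$. We need two known results.

\begin{lemma}[{\cite[Theorems 2.3, 2.4 and Lemma 5.1]{AF1}}]\label{lem:AF}
Every null curve of class $C^1$ on a bordered region $M$ is a $C^1$ limit of injective curves $Y\in\Ns(M)$ with the following property. If $\theta$ is a holomorphic $1$-form without zeros near $M$, then $dY/\theta=f_0$ for a holomorphic family of maps $f_\zeta$ from a neighborhood of $M$ to $\Theta$, with $\zeta$ near $0$ in some $\C^N$, such that the map sending $\zeta$ to the periods of $f_\zeta\theta$ on a homology basis of $M$ is a submersion at $0$.
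\end{lemma}

\begin{lemma}[\cite{AL1,AL2}; see also {\cite[Section 2]{AL3}}]\label{lem:merg}
Let $\Rc$ be the interior of a bordered region. Let $S\subset\Rc$ be the union of a bordered region $M$ and finitely many disjoint analytic arcs that meet $M$ only at their endpoints, and do so transversally. Assume that $\Rc\setminus S$ has no relatively compact component. Let $Y:S\to\C^3$ agree near $M$ with an element of $\Ns(M)$ and be smooth on the arcs, with velocity in $\Theta$. Then $Y$ is a uniform limit on $S$ of null curves $\Rc\to\C^3$.
\end{lemma}

\subsection{Hausdorff measures}
The content $\Hc^1_\infty(A)$ is the infimum of $\sum\diam A_i$ over all countable covers of $A$. The following facts are in \cite[Chapters 2, 6--8, 15 and 18]{Ma}.
\begin{enumerate}[\rm({H}1)]
\item A family of balls with bounded radii has a countable disjoint subfamily such that each ball of the family lies in the fivefold enlargement of a selected ball.
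\item (Frostman) If $A\subset\R^d$ is Borel and $\Hc^1_\infty(A)>a>0$, there is a probability measure $\nu$ with compact support in $A$ such that $\nu(B(x,s))\le C_d\,s/a$ for all $x,s$.
\item If $A$ is a Borel set of finite length, then $\Hc^1(A\cap B(p,r))=o(r)$ as $r\to0$ for $\Hc^1$-almost every $p\notin A$.
\item (Besicovitch--Federer) If $K$ is compact and has $\sigma$-finite length, there are countably many compact embedded $C^1$ arcs $\Gamma_j$ such that $K\setminus\bigcup_j\Gamma_j$ projects orthogonally to a null set on almost every line through $0$.
\item Such a set $K$ meets almost every level of a given nonzero linear function in a countable set.
\end{enumerate}

\section{Completeness Lemma}

The next lemma is not new. It is the analogue for null curves of \cite[Lemma 4.1]{ADFL}, and is used in \cite{AF3}. As it is written out there only for minimal surfaces, we include a short proof. It combines the spinorial Riemann--Hilbert deformation of \cite{AF2,ADFL} with Nadirashvili's use of the Pythagorean theorem \cite{Na}.

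\begin{lemma}\label{lem:CL}
Let $M$ be a bordered region, $P_0\in M^\circ$, $Y\in\Ns(M)$ and $\lambda,\epsilon>0$. There is an injective $Z\in\Ns(M)$ with $|Z-Y|<\epsilon$ on $M$ and $\dist_Z(P_0,\partial M)>\lambda$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:CL}}
We iterate the following step.

\begin{claim}\label{cl:step}
Let $Y\in\Ns(M)$, let $V:\partial M\to\C^3$ be continuous, let $J$ consist of one open arc in each component of $\partial M$, and let $0<\delta<a/10$. There is $Z\in\Ns(M)$ such that $|Z-Y|<a+\delta$ on $\partial M$, $|\langle Z-Y,V\rangle|<\delta$ on $\partial M\setminus J$, and
\[
\dist_Z(P_0,\partial M)>\dist_Y(P_0,\partial M)+a/2 .
\]
\end{claim}

\begin{proof}
We obtain the gain $0.7a$ for arbitrarily small $\delta$, so we may assume that $Y$ has the property in Lemma \ref{lem:AF}. Lift the Gauss map of $Y$ to a holomorphic map $\xi$ into $\C^2\setminus\{0\}$. Then $dY=\Psi(\xi)\theta$ for a holomorphic $1$-form $\theta$ without zeros. Lift the family $f_\zeta$ to $\xi_\zeta$, with $\Psi(\xi_\zeta)=f_\zeta$ and $\xi_0=\xi$. By Ahlfors' theorem \cite{Ah} there is a nonconstant holomorphic function $\phi$ near $M$ with $|\phi|=1$ on $\partial M$. It has no critical point on $\partial M$.

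Approximate $V$ by a smooth map $V'$ that avoids the set $\Theta\cup\{0\}$, which has real codimension two. The quadratic form $\eta\mapsto\sum_j\overline{V'_j}\,\Psi_j(\eta)$ then vanishes on exactly two lines of $\C^2$. Choose a continuous nonzero vector $\eta$ in one of these lines along each arc of $\partial M\setminus J$. Extend $\eta$ over $J$ without zeros, and rescale it so that $\mu=\Psi(\eta)\theta/d\phi$ has norm $a$.

By general position and Runge's theorem, we may replace $\eta$ with a nearby map that is meromorphic near $M$, has its only pole at a zero of $\phi$, and satisfies
\[
\det(\xi,\eta)\ne0\ \text{ and }\ \big||\mu|-a\big|<\delta\ \text{ on }\partial M,\qquad
\Big|\sum_j\overline{V_j}\mu_j\Big|<\delta\ \text{ on }\partial M\setminus J .
\]
Fix $r<1$ close to $1$. Then $A=\{r\le|\phi|\le1\}$ is a collar of $\partial M$ that misses $P_0$, on which $d\phi\neq0$, $\det(\xi,\eta)\ne0$ and $|\mu|>0.9a$. We may also require $\dist_Y(P_0,A)>\dist_Y(P_0,\partial M)-a/10$.

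For large $k$ the map $\sqrt{2k+1}\,\phi^k\eta$ is holomorphic near $M$. It tends to $0$ uniformly on $\overline{M\setminus A}$, which carries the homology of $M$. Hence there are $\zeta_k\to0$ for which
\[
\Psi\big(\xi_{\zeta_k}+\sqrt{2k+1}\,\phi^k\eta\big)\theta
\]
is exact. For large $k$ this form has no zeros; on $A$ this is because $\det(\xi_{\zeta_k},\eta)\ne0$. Let $Z_k\in\Ns(M)$ be its primitive with $Z_k(P_0)=Y(P_0)$. Then $Z_k\to Y$ in $C^1(\overline{M\setminus A})$, while on $A$
\[
dZ_k-dY=\mu\,d(\phi^{2k+1})+e_k\,d\phi,\qquad |e_k|\le C\sqrt k\,|\phi|^k+o(1).
\]
Integration along the curves $\arg\phi={\rm const}$ shows that $Z_k-Y-\mu\phi^{2k+1}\to0$ uniformly on $\partial M$. This gives the first two assertions. Finally, a path crossing $A$ has $Z_k$-length at least
\[
\int_{1-1/\sqrt k}^1\big(0.9a(2k+1)t^{2k}-C\sqrt k\,t^k-C'\big)\,dt=0.9a-o(1).
\]
So $\dist_{Z_k}(P_0,\partial M)>\dist_Y(P_0,\partial M)+0.7a$ for large $k$.
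\end{proof}

Choose $m\in\mathbb N$ and $a>0$ with $ma/2>\lambda$ and $a(\sqrt m+1)<\epsilon$, and choose pairwise disjoint sets $J_1,\dots,J_m$ as in the claim. Starting with $Y_0=Y$, obtain $Y_j$ from $Y_{j-1}$ by the claim, with $V=Y_{j-1}-Y$ and $J=J_j$. Then $\dist_{Y_m}(P_0,\partial M)>\lambda$.

Put $b^2=(a+\delta)^2+2\delta$. At a given point of $\partial M$ we have $|Y_j-Y|^2\le|Y_{j-1}-Y|^2+b^2$ for all $j$ with at most one exception, and $|Y_j-Y|\le|Y_{j-1}-Y|+b$ for all $j$. Thus $|Y_m-Y|\le b(\sqrt m+1)<\epsilon$ on $\partial M$ if $\delta$ is small. The maximum principle extends this to $M$, and Lemma \ref{lem:AF} makes the curve injective. \qed

\section{Main Lemma}\label{sec:ML}

This section is purely measure-theoretic. We fix a compact set $K\subset\R^d$ of $\sigma$-finite length, an open set $O\subset\R^d$, and a family $\Fc$ of continua such that $F\cap O\subset K$ for all $F\in\Fc$. A {\em piece} is a nontrivial continuum contained in $F\cap O$ for some $F\in\Fc$.

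\begin{definition}
Let $0<\epsilon<1$. An {\em $\epsilon$-frame} at $p\in O$ consists of a ball $B(p,\rho)\subset O$, a unit vector $\tau$, an $\epsilon$-Lipschitz map $g:\R\to\tau^\perp$ with $g(0)=0$, a countable (possibly empty) family of balls $B_i=B(x_i,r_i)$, and a closed set $E\subset\R$ having $0$ as a density point. With the notation
\[
u(x)=\langle x-p,\tau\rangle,\quad w(x)=x-p-u(x)\tau,\quad \gamma(c)=p+c\tau+g(c),\quad\Gamma=\gamma(\R),
\]
we require that
\begin{enumerate}[\rm({F}1)]
\item every piece contained in $B(p,\rho)\setminus\Gamma$ lies in some $B_i$, and
\item $\sum_i r_i^2/|c-u(x_i)|^2\le\epsilon^2$ for all $c\in E$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ML}
Suppose that a nontrivial member of $\Fc$ meets $O$, and let $0<\epsilon<1$. Then there is an $\epsilon$-frame, at a point of a nontrivial member of $\Fc$, such that $K\cap\{u=0\}$ is countable.
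\end{lemma}

Condition (F1) will be used through the following observation.

\begin{remark}\label{rem:alt}
Given a frame, let $F\in\Fc$ and $y\in F\cap B(p,\rho/2)\setminus\Gamma$. Then either
\begin{enumerate}[\rm(I)]
\item $p\notin F$, and $F$ is a point or lies in some $B_i$; or
\item $y\in B_i$ and $\dist(y,\Gamma)\le4r_i$ for some $i$.
\end{enumerate}
Indeed, the closed ball about $y$ of radius $\dist(y,\Gamma)/2$ lies in $B(p,\rho)\setminus\Gamma$. If it contains $F$, we get (I). Otherwise it contains a piece through $y$ of diameter at least $\dist(y,\Gamma)/2$, and (F1) gives (II).
\end{remark}

\subsection{Proof of Lemma \ref{lem:ML}}
Take arcs $\Gamma_j$ as in (H4). Their union may have infinite length in every ball that meets it, so (H3) does not isolate any one of them. The following claim does so in terms of content. It is here that compactness and $\sigma$-finiteness work together.

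\begin{claim}\label{cl:iso}
Let $A\subset K\cap\bigcup_j\Gamma_j$ be Borel with $\Hc^1(A)>0$, and let $\kappa>0$. For some $j$, the set of $q\in A\cap\Gamma_j$ such that
\[
\liminf_{r\to0}r^{-1}\,\Hc^1_\infty\big(A\cap B(q,r)\setminus\Gamma_j\big)<\kappa
\]
is not $\Hc^1$-null.
\end{claim}

\begin{proof}
Assume the contrary. Let $S$ be any finite union of the arcs. Applying (H3) to the sets $S\setminus\Gamma_j$ gives
\begin{equation}\label{eq:fat}
\liminf_{r\to0}r^{-1}\Hc^1_\infty\big(A\cap B(q,r)\setminus S\big)\ge\kappa\quad\text{for $\Hc^1$-almost all }q\in A\cap S .
\end{equation}
We shall construct a nonzero measure on $K$ that vanishes on all sets of finite length.

Call a finite Borel measure $\mu$ {\em admissible} if its mass exceeds $1/2$ and its support is a compact subset of $A\cap S$ for some finite union $S$ of the arcs. Call it {\em $(\theta,\delta)$-thin} if $\mu(B(x,s))\le\theta s$ for all $x$ and all $s\le\delta$. Write $\nu\prec_\eta\mu$ if $\nu(B(x,s))\le\mu(B(x,s+\eta))$ for all $x,s$. Put $L=3+2\cdot5^dC_d/\kappa$.

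\smallskip
{\em Step 1.} Let $\mu$ be admissible and $(\theta,\delta)$-thin, let $S$ be any finite union of the arcs containing its support, and let $\eta>0$. We find an admissible $(L\theta,\delta/3)$-thin measure $\nu\prec_\eta\mu$ whose support misses $S$.

The measure $\mu$ vanishes on $\Hc^1$-null sets. By \eqref{eq:fat}, for some $r<\min\{\eta/2,\delta/3\}$ the set of $q\in A\cap S$ with $\Hc^1_\infty(A\cap B(q,r)\setminus S)>\kappa r/2$ has outer $\mu$-measure greater than $1/2$. Take a maximal $r$-separated subset $\{q_i\}$ of it, and partition $\bigcup_iB(q_i,r)$ into Borel sets $E_i\subset B(q_i,r)$. By (H2) there are probability measures $\nu_i$, compactly supported in $A\cap B(q_i,r)\setminus S$, with $\nu_i(B(x,s))\le2C_ds/(\kappa r)$.

The measure $\nu'=\sum_i\mu(E_i)\nu_i$ has mass greater than $1/2$, and $\nu'\prec_{2r}\mu$. For $r\le s\le\delta/3$ this gives $\nu'(B(x,s))\le3\theta s$. For $s\le r$, at most $5^d$ indices contribute to $\nu'(B(x,s))$, and $\mu(E_i)\le\theta r$; so $\nu'(B(x,s))\le L\theta s$. Let $\nu$ be the restriction of $\nu'$ to a sufficiently large finite union of the arcs.

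\smallskip
{\em Step 2.} Apply Step 1 to the same $\mu$ at least $2L$ times, each time enlarging $S$ to contain the supports already obtained. Let $\tilde\mu$ be the average of the resulting measures. It is admissible and $(L\theta,\delta/3)$-thin, and $\tilde\mu\prec_\eta\mu$. Since the supports are disjoint compact sets, a small enough ball meets at most one of them. So $\tilde\mu$ is also $(\theta/2,\tilde\delta)$-thin for some $0<\tilde\delta\le\delta/2$.

\smallskip
{\em Step 3.} Let $\mu_0$ be normalized length on a compact subset of positive length of some $A\cap\Gamma_j$. It is $(\theta_0,\delta_0)$-thin for some $\theta_0,\delta_0$. Iterating Step 2, we get admissible $(\theta_k,\delta_k)$-thin measures $\mu_k$, with $\theta_k=2^{-k}\theta_0$ and $\delta_{k+1}\le\delta_k/2$, such that $\mu_{k+1}$ is $(L\theta_k,\delta_k/3)$-thin and $\mu_{k+1}\prec_{\delta_k/12}\mu_k$. If $\delta_{k+1}/6\le s\le\delta_k/6$ and $j>k$, then
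\[
\mu_j(B(x,s))\le\mu_{k+1}\big(B(x,s+\delta_{k+1}/6)\big)\le\mu_{k+1}(B(x,2s))\le2L\theta_ks .
\]
The masses lie in $[1/2,1]$. A weak limit $\mu$ of a subsequence is therefore a nonzero measure on $K$ with $\sup_x\mu(B(x,s))=o(s)$. Such a measure vanishes on sets of finite length, hence on $K$. This is a contradiction.
\end{proof}

Discard the trivial members of $\Fc$, and set $R=K\cap O\cap\bigcup_j\Gamma_j$. Take a finite measure with the same null sets as $\Hc^1|_R$, and a countable subfamily of $\Fc$ whose union has the largest possible measure. Let $A$ be the intersection of this union with $R$. Then $\Hc^1(F\cap R\setminus A)=0$ for every $F\in\Fc$.

Let $C$ be a piece. By (H4), $C\setminus A$ has null projection on almost every line, while each projection of $C$ is an interval. Hence
\begin{equation}\label{eq:piece}
\diam C\le\Hc^1_\infty(C\cap A).
\end{equation}
Pieces exist by boundary bumping, so $\Hc^1(A)>0$.

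Let $\kappa=\epsilon^2/500$. Claim \ref{cl:iso} provides $j$ and an interior point $q$ of the arc $\Gamma_j$, which is a density point of $A$ along $\Gamma_j$, such that $\Hc^1_\infty(A\cap B(q,r)\setminus\Gamma_j)<\kappa r$ for arbitrarily small $r$. Let $\tau$ be a unit tangent at $q$. Take such an $r$ small enough, and translate and dilate so that $B(q,r)$ becomes $B(0,3)$. Then:
\begin{itemize}
\item $B(0,3)\subset O$;
\item in this ball, $\Gamma_j$ agrees with the graph $\Gamma=\{c\tau+g(c):c\in\R\}$ of an $\epsilon$-Lipschitz map $g:\R\to\tau^\perp$ with $g(0)=0$;
\item the set $T=\{c\in[-1,1]:c\tau+g(c)\in A\}$ has measure greater than $1$;
\item $A\cap B(0,3)\setminus\Gamma$ is covered by balls $B(y_k,s_k)$ with $\sum s_k<3\kappa$.
\end{itemize}

Let $\nu$ be the sum of the point masses $2s_k$ placed at the points $y_k$. Consider a piece $C\subset B(0,3)\setminus\Gamma$ of diameter $l$. If $C$ meets a ball $B(y_k,s_k)$ with $s_k\ge l$, then $C\subset B(y_k,2s_k)$. Otherwise pick $x\in C$. The ball $B(x,2l)$ contains $C$ and the centers of all the $B(y_k,s_k)$ that meet $C$, so $\nu(B(x,2l))\ge l$ by \eqref{eq:piece}.

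Apply (H1) to these balls $B(x,2l)$. Let $\{B(x_i,r_i)\}$ consist of the enlarged selected balls together with all the $B(y_k,2s_k)$. Every piece in $B(0,3)\setminus\Gamma$ lies in one of them, and $\sum r_i\le11\,\nu(\R^d)<66\kappa$.

The Marcinkiewicz-type function
\[
\Phi(c)=\sum_i\frac{r_i^2}{r_i^2+(c-\langle x_i,\tau\rangle)^2}
\]
is lower semicontinuous and has integral $\pi\sum r_i$. So $E=\{\Phi\le\epsilon^2/2\}$ is closed, and its complement has measure at most $132\pi\kappa/\epsilon^2<1$. For $c\in E$ each summand is at most $1/2$, whence
\[
\sum_i r_i^2/(c-\langle x_i,\tau\rangle)^2\le2\Phi(c)\le\epsilon^2 .
\]
By (H5) we can choose a density point $c_0$ of $E$ in $T\cap E$ such that $K\cap\{\langle\cdot,\tau\rangle=c_0\}$ is countable. Take $p=c_0\tau+g(c_0)\in A$ and $\rho=1$, and recenter $g$ and $E$ at $c_0$. This is the required frame. \qed

\section{Area Lemma}\label{sec:AL}

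Suppose that Theorem \ref{th:lower} fails. Then there is a ball $O$, centered at some $p_0\in\Lambda$, such that $\Lambda\cap\overline O$ has $\sigma$-finite length. We define an open set $U\subset M$ and the data $K,\Fc$ of Section \ref{sec:ML} as follows.

\smallskip
{\em Case} (a). We may assume that $n\ge2$ and, by Sard's theorem, that $X$ is transverse to $\partial O$. Put
\[
U=X^{-1}(O),\qquad K=(\Lambda\cap\overline O)\cup(X(M)\cap\partial O).
\]
Then $K$ is compact and has $\sigma$-finite length. The image of any sequence that diverges in $U$ accumulates only in $K$. Let $\Fc$ consist of the cluster sets of all ends of all components of $U$. They are subsets of $K$.

\smallskip
{\em Case} (b). Let $F_e$ be the cluster set of the given end $e$, so that $\Lambda=F_e\cap\R^d$. Let $U$ be a neighborhood of $e$ that contains no other end and whose boundary is compact and avoids the discrete set $X^{-1}(p_0)$. Shrink $O$ so that it misses $X(\partial U)$. Put $K=\Lambda\cap\overline O$ and $\Fc=\{F_e\}$.

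\smallskip
In both cases $X(\partial U)\cap O=\emptyset$, and $p_0=\lim X(P_k)$ for a sequence $P_k\in U$ that diverges in $M$. Put $\epsilon=1/(1000\sqrt n)$ in case (a), and $\epsilon=1/200$ in case (b).

\begin{lemma}\label{lem:area}
Consider an $\epsilon$-frame at $p\in O$, with $p\in F_e$ in case {\rm(b)}. There is $s>0$ with $B(p,2s)\subset O$ such that
\begin{enumerate}
\item[\rm(\ref{lem:area}.a)] $U\cap X^{-1}\big(B(p,2s)\cap\{u\in E\}\big)$ has finite area, and
\item[\rm(\ref{lem:area}.b)] $U\cap X^{-1}\big(\overline B(p,s)\cap\{u=c\}\big)$ is compact for almost every $c\in E$.
\end{enumerate}
\end{lemma}

The set in (\ref{lem:area}.b) is closed in $M$, so it suffices to show that it contains no divergent sequence. We take $p=0$ throughout the proof.

\subsection{Proof of Lemma \ref{lem:area} for holomorphic curves}
Let $\ell$ be a complex linear form of norm $1$ on $\C^n$, chosen at random with the unitarily invariant probability $\mathbb P$. For $x\ne0$ and $0<t<1$ one has $\mathbb P(|\ell(x)|\le t|x|)=1-(1-t^2)^{n-1}$. Hence
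\begin{equation}\label{eq:prob}
\mathbb P\big(|\ell(x)|\le r\big)\le nr^2/|x|^2\qquad(r>0).
\end{equation}
Since $\Hc^2(K)=0$, covering $K$ by small balls shows that, for each fixed $x\in\C^n$,
\begin{equation}\label{eq:miss}
\ell(x)\notin\ell(K\setminus\{x\})\quad\text{almost surely.}
\end{equation}

For $a\in\C\setminus\ell(K)$ the zero set of $\ell\circ X-a$ in $U$ is compact. It is therefore finite, since $U$ has no compact component. Let $\deg_\ell(a)$ be the number of these zeros, counted with multiplicity. By Hurwitz's theorem it is a lower semicontinuous function of $(\ell,a)$.

\begin{claim}\label{cl:deg}
Let $a,b\notin\ell(K)$. If no set $\ell(F)$, $F\in\Fc$, separates $a$ from $b$ in $\C$, then $\deg_\ell(a)=\deg_\ell(b)$.
\end{claim}

\begin{proof}
Let $U'$ be a component of $U$, with a canonical exhaustion $R_k$, and put $f=\ell\circ X$. Call a component $W$ of $U'\setminus R_k$ good if some path from $a$ to $b$ misses $\overline{f(W)}$. Components contained in a good one are good.

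If there were a bad component for every $k$, K\"onig's lemma would give an end $(W_k)$ with all $W_k$ bad. Its cluster set $F$ satisfies $\ell(F)=\bigcap_k\overline{f(W_k)}$. A path from $a$ to $b$ that misses $\ell(F)$ then misses some $\overline{f(W_k)}$, a contradiction.

So for some $k$ all components are good. Then all solutions of $f=a$ and of $f=b$ in $U'$ lie in $R_k^\circ$, and the image of each boundary curve of $R_k$ has the same winding number about $a$ and about $b$. Apply the argument principle and sum over $U'$.
\end{proof}

Put $\alpha=100\epsilon$, so that $n\alpha^2=1/100$. We impose four conditions on $\ell$, each of which fails with probability at most $1/100$. The first is
\begin{enumerate}
\item[(L1)] $|\ell(\tau)|\ge\alpha$.
\end{enumerate}
Using \eqref{eq:miss} at $0$, fix $t\in(0,\rho)$ small enough for the condition
\begin{enumerate}
\item[(L2)] $|\ell|>2t$ on $K\setminus B(0,\rho/2)$.
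\end{enumerate}
Set $s=\alpha t/200$. Choose points $q^\pm\in\{u=0\}\setminus K$ with $|q^\pm\mp it\tau|<2s$. Using \eqref{eq:miss} at $q^\pm$, fix $m$ large enough for the condition
\begin{enumerate}
\item[(L3)] $\ell(q^\pm)\notin\ell(K)$ and $\deg_\ell(\ell(q^\pm))\le m$.
\end{enumerate}
Finally, for a given $x$ in $G:=B(0,2s)\cap\{u\in E\}\setminus K$, consider
\begin{enumerate}
\item[(L4)] $\ell(x)\notin\ell(K)$, and $|\ell(z-x_i)|>17r_i$ for all $i$ and all $z\in\{x,q^+,q^-\}$.
\end{enumerate}
All three points $z$ satisfy $u(z)\in E$. So by \eqref{eq:prob}, \eqref{eq:miss} and (F2), condition (L4) fails with probability at most $3\cdot17^2n\epsilon^2<1/100$.

\begin{claim}\label{cl:bound}
Conditions {\rm(L1)--(L4)} imply $\deg_\ell(\ell(x))\le m$.
\end{claim}

\begin{proof}
After multiplying $\ell$ by a unimodular constant, we have $\ell(\tau)=\beta\ge\alpha$. Then $\ell(\Gamma)$ is a graph $\{\Im\zeta=\varphi(\Re\zeta)\}$, where $\varphi$ has Lipschitz constant at most $\epsilon/(\beta-\epsilon)<1$. The height $H(\zeta)=\Im\zeta-\varphi(\Re\zeta)$ is $2$-Lipschitz and vanishes on $\ell(\Gamma)$.

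Put $a=\ell(x)$. Assume that $H(a)\ge0$ and put $b=\ell(q^+)$; the other case is symmetric, with $q^-$. Since $|b-a-i\beta t|\le\beta t/50$, every point $\zeta$ of the segment $[a,b]$ satisfies
\begin{equation}\label{eq:height}
H(\zeta)\ge|\zeta-a|/2\qquad\text{and}\qquad|\zeta|<2t .
\end{equation}

By Claim \ref{cl:deg} and (L3), it is enough to show that no $\ell(F)$ separates $a$ from $b$. This is clear unless some $y\in F$ has $\ell(y)\in[a,b]$. In that case $|y|<\rho/2$ by (L2). Also $\ell(y)\ne a$, so $y\notin\Gamma$ by \eqref{eq:height}. Thus Remark \ref{rem:alt} applies.

Alternative (II) would give
\[
|\ell(y)-a|\le2H(\ell(y))\le4\dist(y,\Gamma)\le16r_i ,
\]
and hence $|\ell(x-x_i)|\le17r_i$, contrary to (L4). So (I) holds. Then $\ell(F)$ is a point, or lies in a closed disc that by (L4) contains neither $a$ nor $b$. In neither case does it separate them.
\end{proof}

Let $\Omega_\ell=\{a\notin\ell(K):|a|<t,\ \deg_\ell(a)\le m\}$. The Jacobian of $\ell\circ X$ at $P\in U$ is $|\ell(T_P)|^2$, where $T_P$ is a unit vector tangent to the curve. If $X(P)\in G$, then with probability at least $1/2$ both $|\ell(T_P)|\ge\alpha$ and (L1)--(L4) hold for $x=X(P)$. By Claim \ref{cl:bound}, Fubini's theorem and the area formula,
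\[
\frac{\alpha^2}2\Area(X^{-1}(G))\le\int\!\!\int_U\mathbf 1_{\Omega_\ell}(\ell\circ X)\,|\ell(T)|^2\,dA\,d\mathbb P
=\int\!\!\int_{\Omega_\ell}\deg_\ell(a)\,da\,d\mathbb P\le m\pi t^2 .
\]
Since $X^{-1}(K)$ has zero area, this proves (\ref{lem:area}.a).

By Sard's theorem and the coarea formula, almost every $c\in E$ is a regular value of $u\circ X$ whose level set has finite length in $X^{-1}(B(0,2s))$. The function $u\circ X$ has a single-valued harmonic conjugate, which is strictly monotone along this level set. So all components of the level set in $M$ are noncompact, and by completeness they have infinite length.

Suppose that the level set contains a divergent sequence with images in $\overline B(0,s)$. By completeness we may assume that its points are at mutual distance greater than $s$. The level arcs of length $s/2$ issuing from them are then disjoint and lie in $X^{-1}(B(0,2s))$. This contradicts finiteness of the length and proves (\ref{lem:area}.b). \qed

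\subsection{Proof of Lemma \ref{lem:area} for minimal surfaces}
Dilate so that $\rho\ge20$, and take $s=1/4$. Put $Z=\{|u|\le5,\ |w|\le2\}$ and $U_0=U\cap X^{-1}(Z^\circ)$. We regard functions on $\R^d$ as functions on $M$ by composing with $X$. Since $e$ is the only end in $U$,
\begin{equation}\label{eq:proper}
U\cap X^{-1}(C)\ \text{ is compact for every compact }C\subset Z\setminus F_e .
\end{equation}

Let $y\in F_e\cap Z\setminus\Gamma$ and $c\in E$. As $p\in F_e$, alternative (II) of Remark \ref{rem:alt} holds. By (F2), $r_i\le\epsilon(|c-u(y)|+r_i)$, so $r_i\le2\epsilon|c-u(y)|$. Moreover $|w(y)-g(u(y))|\le2\dist(y,\Gamma)\le8r_i$. Including the obvious case $y\in\Gamma$, we obtain
\begin{equation}\label{eq:cone}
|w-g(c)|\le17\epsilon\,|u-c|\quad\text{on }F_e\cap Z,\text{ for all }c\in E .
\end{equation}
Taking $c=0$ shows that $|w|<1/2$ on $F_e\cap Z$.

For $c\in E_1:=E\cap[-1,1]$ define
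\[
Q_c=|w-g(c)|^2-\tfrac12(u-c)^2,\qquad Q'_c=|w-g(c)|^2-(u-c)^2,
\]
and put $Q=\max_{c\in E_1}Q_c$. By \eqref{eq:lap}, $\Delta Q_c\ge1$ and $\Delta Q'_c\ge0$. The difference $Q-Q_0$ is a maximum of affine functions, so $\Delta Q\ge1$ in the sense of distributions. Also $Q'_c\le Q\le0$ on $F_e\cap Z$, by \eqref{eq:cone}, and on $Z\cap\{|u|=5\}$.

Let $\chi\ge0$ be a smooth function of $|w|$ that equals $1$ for $|w|\le1$ and $0$ for $|w|\ge3/2$. For $\delta>0$ the function $\psi=\max\{Q-\delta,0\}$ is subharmonic. By \eqref{eq:proper}, the supports of $\chi$ and $\psi$ in $U_0$ have compact intersection. Therefore
\[
\Area\big(U_0\cap\{Q>\delta,\ |w|<1\}\big)\le\int_{U_0}\chi\,\Delta\psi=\int_{U_0}\psi\,\Delta\chi\le\max_Z|Q|\int_{U_0}|\Delta\chi| .
\]
The last integral is finite by \eqref{eq:proper}, applied to $Z\cap\{|w|\ge1\}$. Letting $\delta\to0$, we see that
\[
D:=U_0\cap\{Q>0,\ |w|<1\}
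\]
has finite area. Since $Q>0$ on $\{u\in E_1\}\setminus\Gamma$ and $X^{-1}(\Gamma)$ has zero area, (\ref{lem:area}.a) follows.

Level curves of $u$ may now be closed, so (\ref{lem:area}.b) needs a different argument. Set
\[
I(c)=\int_{D\cap\{Q_c>0\}}\frac{dA}{|X-\gamma(c)|}.
\]
If $Q_c(x)>0$ and $l=|w(x)-g(u(x))|$, then $|u(x)-c|<2l$ and $|x-\gamma(c)|\ge l/2$. Hence $\int_{E_1}I(c)\,dc\le8\Area(D)$, and $I(c)<\infty$ for almost every $c\in E_1$. Fix such a $c$, and suppose that the set in (\ref{lem:area}.b) contains a divergent sequence $P_k$.

Level sets of harmonic functions have no isolated points, whereas $X^{-1}(\gamma(c))$ is discrete. So after moving $P_k$ slightly within the level set, we may assume that $Q'_c(P_k)>0$ and $|w(P_k)|<1/2$. The component of
\[
U_0\cap\{Q'_c>Q'_c(P_k)/2,\ |w|<1/2\}
\]
containing $P_k$ is relatively compact in $U_0$, by \eqref{eq:proper}. By the maximum principle its closure meets the compact set $L=U\cap X^{-1}(Z\cap\{|w|=1/2\})$. Completeness gives $\dist_X(P_k,L)\to\infty$. So for every $t\ge0$ there is a point $P^t\in U_0$ with
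\[
\dist_X(P^t,L)=t,\qquad Q'_c(P^t)>0,\qquad |w(P^t)|\le1/2 .
\]

Let $r_t=|X(P^t)-\gamma(c)|/20$, so that $0<r_t<1/20$. At $P^t$ we have $|w-g(c)|>14r_t$ and $|u-c|<15r_t$. On the geodesic disc of radius $r_t$ about $P^t$ we thus have $Q_c>(13^2-16^2/2)r_t^2>0$, as well as $|w|<1$ and $|u|<5$. So this disc lies in $D\cap\{Q_c>0\}$, and by \eqref{eq:disc} it contributes at least $\pi r_t/21$ to $I(c)$.

The intervals $(t-r_t,t+r_t)$ cover $[0,\infty)$. By (H1), some disjoint subfamily has infinite total length. The corresponding discs are disjoint, so $I(c)=\infty$. This contradiction proves (\ref{lem:area}.b). \qed

\section{Main Theorem}

We now prove Theorem \ref{th:lower} and the following existence result.

\begin{theorem}\label{th:exist}
Let $h$ be a gauge with $\liminf_{t\to0}h(t)/t=0$.
\begin{enumerate}[\rm(A)]
\item Let $M$ be a bordered region, $Y:M\to\C^3$ a null curve of class $C^1$, and $\epsilon>0$. There is a continuous injective map $X:M\to\C^3$ such that $|X-Y|<\epsilon$, $X|_{M^\circ}$ is a complete null curve, and $\Hc^h(X(\partial M))=0$.
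\item Every open Riemann surface $\Rc$ contains a domain $M$, homeomorphic to $\Rc$, that carries a complete bounded injective null curve $X:M\to\C^3$ with $X(M)\cap\Lambda(X)=\emptyset$ and $\Hc^h(\Lambda(X))=0$.
\end{enumerate}
\end{theorem}

Together they give the Main Theorem. Indeed, (A) is its last assertion, (B) gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. If (i) fails, then $\Hc^1\le C\,\Hc^h$ for some constant $C$. The limit set of a bounded map of an open surface is nonempty, so Theorem \ref{th:lower}(a) rules out (iii).

\subsection{Proof of Theorem \ref{th:lower}}
Suppose that the theorem fails, and take $O,p_0,U,K,\Fc,\epsilon$ as in Section \ref{sec:AL}.

Assume first that every member of $\Fc$ meeting $O$ is trivial. Then there are no pieces. So any line through $p_0$, with no balls and with $E=\R$, gives an $\epsilon$-frame at $p_0$. By (\ref{lem:area}.a), $U\cap X^{-1}(B(p_0,2s))$ has finite area. But by completeness this set contains infinitely many disjoint geodesic discs of radius $s$, centered at points of a divergent sequence whose images tend to $p_0$. This contradicts \eqref{eq:disc}.

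Otherwise, Lemma \ref{lem:ML} gives an $\epsilon$-frame at a point $p$ of a nontrivial $F\in\Fc$, with $K\cap\{u=0\}$ countable. Take $s$ as in Lemma \ref{lem:area}, and decrease it so that $F\not\subset\overline B(p,s)$. We have $F=\bigcap_k\overline{X(W_k)}$ for a decreasing sequence of connected open sets $W_k\subset U$ that eventually miss any compact subset of $U$. Each $W_k$ contains a path $\alpha_k$ whose image lies in $\overline B(p,s)$, starts within $1/k$ of $p$, and ends on $\partial B(p,s)$.

A subsequence of the sets $X(\alpha_k)$ converges in the Hausdorff metric to a nontrivial continuum $C$ with $p\in C\subset F\cap O\subset K$. As $K\cap\{u=0\}$ is countable, $u(C)$ is a nondegenerate interval containing $0$. Since $0$ is a density point of $E$, the interior of $u(C)$ meets $E$ in a set of positive measure. For each $c$ in that set, $u\circ X$ takes the value $c$ on infinitely many $\alpha_k$. This contradicts (\ref{lem:area}.b). \qed

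\begin{remark}
The proofs in \cite{AL3,Vr} assert in passing that the boundaries constructed there have finite length. By Theorem \ref{th:lower} this cannot be so. The covering estimates in those proofs do give zero $s$-dimensional measure for every $s>1$, which is all that their statements on dimension require.
\end{remark}

\subsection{Proof of Theorem \ref{th:exist}}
For (B), fix a canonical exhaustion $R_k$ of $\Rc$. Call a bordered region $N\subset R_k^\circ$ a {\em core} of $R_k$ if $R_k\setminus N^\circ$ is a collar of $\partial R_k$. The next claim adds topology without moving away from the existing boundary.

\begin{claim}\label{cl:top}
Let $N$ be a core of $R_k$, $Y\in\Ns(N)$ and $\delta>0$. There are a core $N'$ of $R_{k+1}$ with $N\subset(N')^\circ$ and a curve $Y'\in\Ns(N')$ such that $|Y'-Y|<\delta$ on $N$ and $\dist(Y'(P),Y(\partial N))<\delta$ for all $P\in N'\setminus N^\circ$.
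\end{claim}

\begin{proof}
Each component of $R_{k+1}\setminus N^\circ$ has exactly one boundary curve $\beta$ in $\partial N$, and at least one in $\partial R_{k+1}$. It is therefore obtained from a collar of $\beta$ by attaching $1$-handles. So $R_{k+1}$ is a regular neighborhood of a set $S$ as in Lemma \ref{lem:merg}, formed by $N$ and arcs each of which has both endpoints on the same curve $\beta$.

The open $\delta/2$-neighborhood of $Y(\beta)$ is connected. We extend $Y$ over each arc with values in this neighborhood and with velocity in $\Theta$, as follows. Prolong $Y$ slightly at both ends of the arc. Join the resulting points by a polygon whose edges are null and span $\C^3$ over $\R$. Round the corners by short paths with velocity in the connected set $\Theta$. Finally, correct the small error at the endpoint by adjusting the lengths of the edges.

Now apply Lemma \ref{lem:merg} in $R_{k+1}^\circ$, and let $N'$ be a thin regular neighborhood of $S$ with analytic boundary.
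\end{proof}

We treat (A) and (B) together. We construct bordered regions $M_k$, compact sets $L_k\subset M_k^\circ$, injective curves $X_k\in\Ns(M_k)$ with $\dist_{X_k}(P_0,\partial M_k)>k$, and numbers $\delta_k>0$, for $k\ge1$. Here $P_0$ is a fixed point of $M_1^\circ$.

In (A), $M_k=M$, the sets $L_k$ exhaust $M^\circ$, $|X_1-Y|<\epsilon/2$ and $\delta_1<\epsilon/2$. In (B), $M_k$ is a core of $R_k$, $L_1=\{P_0\}$ and $L_{k+1}=M_k$. Lemmas \ref{lem:AF} and \ref{lem:CL} provide $X_1$; in (B) we take $R_1$ to be a disc and start from a flat null disc. Fix a Riemannian distance ${\rm d}$ on the ambient Riemann surface.

Given $X_k$, let $T_k$ be the closed $\delta_k$-neighborhood of $X_k(\partial M_k)$. Choose $\delta_k$, with $\delta_k\le\delta_{k-1}/2$ if $k>1$, so small that:
\begin{enumerate}
\item[(1$_k$)] $T_k$ is covered by finitely many sets $A_i$ of diameter less than $1/k$ with $\sum h(\diam A_i)<1/k$.
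\item[(2$_k$)] Let $Z:M_k\to\C^3$ be continuous, holomorphic in $M_k^\circ$, and satisfy $|Z-X_k|\le\delta_k$. Then $Z$ is an immersion on $L_k$; $Z(L_k)\cap T_k=\emptyset$; $Z(P)\ne Z(P')$ whenever ${\rm d}(P,P')\ge1/k$; and every path from $P_0$ that leaves all compact subsets of $M_k^\circ$ has $Z$-length greater than $k$.
\end{enumerate}
For (1$_k$), the closed $t$-neighborhood of the smooth curves $X_k(\partial M_k)$ is covered by $O(1/t)$ balls of radius $2t$, and $\liminf_{t\to0}h(4t)/t=0$. In (2$_k$), the second and third properties follow from injectivity of $X_k$. The other two follow from the Cauchy estimates on a region $L\subset M_k^\circ$ that contains $L_k$ and $P_0$ and satisfies $\dist_{X_k}(P_0,\partial L)>k$.

Next, Lemma \ref{lem:CL}, preceded in (B) by Claim \ref{cl:top}, gives $M_{k+1}$ and $X_{k+1}$ such that
\begin{enumerate}
\item[(3$_k$)] $|X_{k+1}-X_k|<\delta_k/2$ on $M_k$, and $X_{k+1}(M_{k+1}\setminus M_k^\circ)$ lies within $\delta_k/2$ of $X_k(\partial M_k)$.
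\end{enumerate}
This completes the induction.

Put $M=\bigcup_kM_k$. In (B), the surface $M_{k+1}\setminus M_k^\circ$ differs from $R_{k+1}\setminus R_k^\circ$ only by collars. Gluing orientation-preserving homeomorphisms between these surfaces shows that $M$ is homeomorphic to $\Rc$.

By the conditions (3$_j$), the maps $X_j$ converge uniformly on each $M_k$ to a map $X$ with $|X-X_k|\le\delta_k$ on $M_k$. By (2$_k$), $X$ is injective on $M$ and is a complete null curve in its interior.

Induction on $j>k$, using (3$_j$) and the inclusion $\partial M_j\subset M_j\setminus M_k^\circ$, shows that $X_j(M_j\setminus M_k^\circ)$ lies within $(\delta_k+\dots+\delta_{j-1})/2$ of $X_k(\partial M_k)$. Hence
\[
X(M\setminus M_k^\circ)\subset T_k\qquad\text{for all }k .
\]
Thus $X$ is bounded, and the set $\bigcap_kT_k$ contains $X(\partial M)$ in (A) and $\Lambda(X)$ in (B). This set is $\Hc^h$-null by (1$_k$). By (2$_k$) it misses $\bigcup_kX(L_k)$, which is $X(M)$ in (B). \qed

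\subsection{Applications to other ambient manifolds}

\begin{corollary}
Let $S$ be an open orientable surface and let $h$ be a gauge with $\liminf_{t\to0}h(t)/t=0$. Then $S$ admits a complete immersion, with relatively compact image and $\Hc^h$-null limit set, of each of the following kinds:
\begin{enumerate}[\rm(i)]
\item a holomorphic curve in $\C^2$;
\item a null curve in ${\rm SL}(2,\C)$;
\item a minimal surface in $\R^3$;
\item a surface of constant mean curvature $1$ in $\mathbb H^3$.
\end{enumerate}
The condition on $h$ is necessary in {\rm(i)} and {\rm(ii)}. It is necessary in {\rm(iii)} whenever $S$ has an isolated end, in particular when $S$ has at most countably many ends.
\end{corollary}

\begin{proof}
We use the same correspondences as \cite{MUY,AL3}. Let $X$ be given by the Main Theorem. By nullity, $(X_1,X_2)$ and $\Re X$ induce metrics at least half as large as that of $X$. This gives (i) and (iii).

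Translate $X$ so that $|X_3|\ge1$. The map
\[
z\longmapsto\frac1{z_3}\begin{pmatrix}1&z_1+iz_2\\ z_1-iz_2&z_1^2+z_2^2+z_3^2\end{pmatrix}
\]
is a biholomorphism from $\{z_3\neq0\}$ onto an open subset of ${\rm SL}(2,\C)$ and preserves null curves \cite{MUY}. This gives (ii). Bryant's projection $A\mapsto A\overline A^{\,T}$ takes complete bounded null curves to complete surfaces of mean curvature $1$, which gives (iv). All these maps are Lipschitz on the relevant compact sets, so they preserve $\Hc^h$-null sets.

Necessity follows from Theorem \ref{th:lower}, regarding ${\rm SL}(2,\C)$ as a submanifold of $\C^4$.
\end{proof}

\end{document}
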